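\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newenvironment{items}
 {\begin{list}{}{\setlength{\topsep}{3pt}\setlength{\itemsep}{1pt}
  \setlength{\parsep}{0pt}\setlength{\leftmargin}{2.2em}
  \setlength{\labelwidth}{1.7em}}}{\end{list}}

\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Syz}{Syz}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Kb}{\overline{K}}
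\newcommand{\HN}{\mathsf{HN}}
\newcommand{\PTIME}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\eps}{\varepsilon}

\title{Computing Gr\"obner Bases in Output-Sensitive Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gr\"obner basis can be doubly exponentially large. For inhomogeneous
input, however, the known general bounds on the cost of computing it remain
doubly exponential even when the answer is small. We show that this extra
work is avoidable, and we determine what is left of it. For a degree
compatible term ordering, the reduced Gr\"obner basis of an arbitrary ideal
over~$\Q$ or a finite field can be computed in time polynomial in the dense
size of input and output, given an oracle for the solvability of polynomial
systems. Hence an output-polynomial algorithm exists if and only if
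solvability is decidable in polynomial time. Over~$\Q$, and under the
Generalized Riemann Hypothesis, this means $\PTIME=\NP$. Without an oracle we
compute the basis over~$\Q$, for every term ordering, in time
$\Delta^{O(n^2)}$ times a polynomial in the number of generators and the
length of the coefficients, where $n$ is the number of indeterminates and
$\Delta$ bounds the degrees of input and output. The order $n^2$ of the
exponent is optimal under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

Much of the time used by Buchberger's algorithm \cite{B65} goes into
polynomials which never appear in its answer. The criteria of Buchberger
\cite{B79} and of Gebauer and M\"oller \cite{GM88} discard many critical pairs
in advance, and Faug\`ere \cite{F02} avoids the reductions to zero for regular
sequences. Caboara, Kreuzer and Robbiano \cite{CKR04} showed how to treat only
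a minimal set of critical pairs when the input is homogeneous. In that case
little waste remains. Every polynomial which the algorithm keeps belongs to a
minimal Gr\"obner basis, and no pair exceeds twice the degree of that basis.
So the number of field operations is polynomial in the dense size of input and
output.

For inhomogeneous input, an element of the answer may appear only after
cancellations in much higher degree. The general bounds on that degree are
doubly exponential in the number of indeterminates \cite{H26,D90,KM96}, and in
the worst case nothing better is possible \cite{MM82,Hu86}. There are better
bounds for special classes, such as ideals of small dimension
\cite{L91,MR13} or the membership problem for unmixed ideals \cite{DFGS91}.
There are also bounds through the regularity of the ideal of the homogenized
generators \cite{La83,BM93}, but that ideal can be very complicated while the
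answer is $\{1\}$. The work closest to ours splits the cost into two
parameters. One is the degree of the Gr\"obner basis. The other is the degree
needed to represent it by the input, in the algorithm of Mayr and Ritscher
\cite{MR11}, or the last fall degree, in the analysis of Caminata and Gorla
\cite{CG23}. We know of no earlier result that controls the second parameter
by the first. Thus it was open whether a small Gr\"obner basis can be doubly
exponentially hard to find. This paper shows that it cannot, and determines how
hard it is.

Let $n$ be the number of indeterminates, let $\Delta\ge2$ bound the degrees of
the $m$ generators and of the reduced Gr\"obner basis, and let $\beta$ bound
the length of their coefficients. Nothing is assumed about the ideal, and the
algorithms are not told $\Delta$ or~$\beta$. We prove the following.

\begin{items}
\item[a)] For degree compatible term orderings, over~$\Q$ or a finite field,
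the reduced Gr\"obner basis is computable in time polynomial in the dense size
of input and output with an oracle for Hilbert's Nullstellensatz
(Theorem~\ref{oracle}). An output-polynomial algorithm therefore exists if
and only if the Nullstellensatz is decidable in polynomial time
(Corollary~\ref{equiv}).

\item[b)] Over~$\Q$ and for every term ordering, the basis is computable in
$\Delta^{O(n^2)}(m\beta)^{O(1)}$ bit operations (Theorem~\ref{descent}). The
Exponential Time Hypothesis excludes an exponent $o(n^2)$
(Theorem~\ref{eth}).

\item[c)] Over every field, the basis has a representation by the input in
degree $\Delta^{O(n^2)}$ (Theorem~\ref{degree}), and again the order $n^2$ is
optimal (Proposition~\ref{degreelower}).

\item[d)] If size is measured in the sparse encoding, an output-polynomial
algorithm exists if and only if $\PTIME=\PSPACE$ (Theorem~\ref{sparse}).
\end{items}

The starting point is elementary. The critical pairs of a Gr\"obner basis give
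a small presentation of its ideal, so by Nakayama's lemma it can be checked
point by point whether other polynomials generate the same ideal. The
difficulty is to use this before the basis is known. For this purpose we work
from above: we start with all polynomials of bounded degree and remove those
which are detected by suitable linear functionals. We prove that these
functionals never detect an element of the unknown basis. They are truncated
relatives of Macaulay's inverse systems, and the triangular condition we impose
on them is the one used for isolated points in \cite{MMM93,Mo97}. Dual spaces
at points of embedded components have been studied numerically in
\cite{KL17}. The new fact is that the condition may be cut off at
degree~$2\Delta$, in any dimension and whatever the embedded components are.

\medskip
\centerline{\it What do these results change?}
\smallskip

First, they locate the source of the doubly exponential cost. Ideal membership
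is complete for exponential space, whereas the Nullstellensatz lies in the
counting hierarchy \cite{AGS26} and, over~$\Q$ under the Generalized Riemann
Hypothesis, in~$\mathsf{AM}$ \cite{K96}. Once the length of the answer is paid
for, computing a Gr\"obner basis is no harder than the second problem.

Second, they apply to the classical algorithm. With a degree compatible
ordering and the normal selection strategy, Buchberger's algorithm never
leaves degree $\Delta^{O(n^2)}$ (Corollary~\ref{buchberger}).

Third, modular methods produce a candidate for the Gr\"obner basis which then
has to be verified. The usual test \cite{A03} requires homogeneous input, and
the general case is a known obstacle \cite{NY14}. We show that it is
equivalent to the Nullstellensatz.

Our terminology follows \cite{KR00}. In particular, a term is a power product.

\section{Notation and Known Results}

Throughout, $K$ is a field with algebraic closure~$\Kb$, the polynomial ring
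$P=K[x_1,\dots,x_n]$ has $n\ge2$ indeterminates, and $\sigma$ is a term
ordering. For a subspace $U\subseteq P$ we write $U_{\le D}$ for the space of
its elements of degree at most~$D$. We put
$N(D)=\dim P_{\le D}=\binom{n+D}{n}$. For $D\ge1$ we have $N(D)\le(2D)^n$.
Moreover $N(2D)\le N(D)^2$, since every term of degree at most $2D$ is a
product of two terms of degree at most~$D$.

The input is always a tuple $\F=(f_1,\dots,f_m)$ of non-zero polynomials. We
let $K\F$ be its linear span, $I$ the ideal it generates, and
$\G=(g_1,\dots,g_s)$ the reduced $\sigma$-Gr\"obner basis of~$I$.

\begin{definition}
We measure a computation as follows.
\begin{items}
\item[a)] The number $\Delta$ is the maximum of~$2$ and the degrees of the
elements of $\F$ and~$\G$.

\item[b)] If $K=\Q$, then $\beta$ is the largest bit length of a numerator or
denominator of a coefficient in $\F$ or~$\G$. If $K$ is a fixed finite field,
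then $\beta=1$. The {\bf dense size} is $L=m\,\beta\,N(\Delta)$. An algorithm
which computes $\G$ from $\F$ in time $L^{O(1)}$ is called
{\bf output-polynomial}.

\item[c)] The problem $\HN_K$ asks whether a given system of polynomial
equations over~$K$, each of degree at most two, has a solution over~$\Kb$.
\end{items}
\end{definition}

Since $s\le N(\Delta)$, the number $L$ is polynomially related to the length
of $\F$ and $\G$ when all coefficients are written out. The restriction to
degree two in~c) is harmless, because higher degrees can be removed with
additional unknowns. Time means bit operations, and the constants implied in
exponents are absolute. We assume that two terms can be compared in polynomial
time, as is the case for the usual orderings.

Let $\HH=(h_1,\dots,h_r)$ be a tuple of monic polynomials with leading terms
$t_i$, and let $\eps_1,\dots,\eps_r$ be the canonical basis of~$P^r$. For
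$i<j$, the critical pair $(i,j)$ has degree $\deg\lcm(t_i,t_j)$. Its critical
syzygy and its S-polynomial are
$$
\sigma_{ij}=\tfrac{\lcm(t_i,t_j)}{t_i}\,\eps_i
-\tfrac{\lcm(t_i,t_j)}{t_j}\,\eps_j ,\qquad
S_{ij}=\tfrac{\lcm(t_i,t_j)}{t_i}\,h_i-\tfrac{\lcm(t_i,t_j)}{t_j}\,h_j .
$$
We shall use four results from the literature.

\begin{prop}\label{known}\leavevmode
\begin{items}
\item[a)] {\rm(\cite[Section 3.1]{KR00})} If $\HH$ is a Gr\"obner basis and
the division algorithm yields $S_{ij}=\sum_k q_kh_k$, put
$s_{ij}=\sigma_{ij}-\sum_kq_k\eps_k$. The vectors $s_{ij}$ generate
$\Syz(\HH)$.

\item[b)] {\rm(\cite{Ko88})} Let $e\ge3$. If polynomials $M_\nu\in P_{\le e}$
have no common zero in~$\Kb^n$, then $1=\sum q_\nu M_\nu$ with $q_\nu\in P$
and $\deg(q_\nu M_\nu)\le e^n$.

\item[c)] {\rm(\cite[Chapter 12]{BPR06})} Let $Q$ be an integer polynomial in
$k$ indeterminates, of degree at most $e\ge2$, with coefficients of length at
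most~$\tau$. In time $e^{O(k)}\tau^{O(1)}$ one can decide whether $Q$ has a
real zero and, if so, find one. Its coordinates are given as rational
functions over~$\Z$ of a specified real root of a univariate integer
polynomial.

\item[d)] {\rm(\cite{LLL82})} Univariate polynomials over~$\Q$ can be factored
in polynomial time. From a basis of a lattice in~$\Z^N$ one can compute in
polynomial time a basis $b_1,\dots,b_r$ whose Gram--Schmidt vectors $b_j^*$
satisfy $|b_i|^2\le2^{j-1}|b_j^*|^2$ for $i\le j$.
\end{items}
\end{prop}

For $\delta\ge2$ we let $D_\sigma(\delta)=2\delta$ if $\sigma$ is degree
compatible, and $D_\sigma(\delta)=(2\delta)^{n+1}$ otherwise. The next lemma
uses the standard device of replacing $\sigma$ by a weight vector \cite{Ba82}.

\begin{lem}\label{division}
Let the elements of $\HH$ have degree at most~$\delta$, and let $f$ be an
element of $P_{\le\delta}$ or an S-polynomial of~$\HH$. Then all terms which
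occur in forming $f$ and in dividing it by $\HH$ have degree at most
$D_\sigma(\delta)$. Over~$\Q$ or a finite field, the division takes time
polynomial in $N(D_\sigma(\delta))$ and the length of the data.
\end{lem}

\begin{proof}
We look for positive integer weights $w_1,\dots,w_n$ such that no term of any
$h_k$ is heavier than~$t_k$. If $\sigma$ is degree compatible, we take
$w_i=1$. In general, consider the inequalities $w_i\ge1$ and
$w\cdot(\alpha-\alpha')\ge0$, where $x^\alpha=t_k$ and $x^{\alpha'}$ is a
term of~$h_k$. On a finite set of terms, $\sigma$ is induced by a positive
weight vector. So these inequalities define a non-empty polyhedron, and it has
a vertex. Multiply the vertex by the absolute value of the determinant of its
$n$ defining equations. As $|\alpha-\alpha'|\le2\delta$, Cramer's rule and
Hadamard's inequality show that the result is an integer solution with
$w_i\le(2\delta)^n$.

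The terms used to form $f$ have weight at most
$2\delta\max w_i\le D_\sigma(\delta)$. A division step replaces a term by terms
which are not heavier, and the degree of a term is at most its weight. This
proves the first claim. The terms treated by the division algorithm decrease
strictly, so there are at most $N(D_\sigma(\delta))$ steps. Over~$\Q$, each
step multiplies the common denominator by at most the common denominator
of~$\HH$. It multiplies the largest absolute value of a coefficient by at most
one plus that of~$\HH$. The second claim follows.
\end{proof}

\begin{lem}\label{surjective}
A matrix $A$ over $P$ with $r$ rows defines a map onto $P^r$ if and only if
$A(p)$ has rank $r$ for every $p\in\Kb^n$. If this holds, and if the entries
have degree at most $D\ge3$, then each $\eps_k$ equals $Au$ for a vector $u$
with entries of degree at most $(rD)^n+(r-1)D$.
\end{lem}

\begin{proof}
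A surjective $A$ has a right inverse, and hence so has every~$A(p)$.
Conversely, if the rank is always~$r$, the $r\times r$ minors $M_\nu$ have no
common zero. Proposition~\ref{known}.b gives $1=\sum q_\nu M_\nu$ with
$\deg q_\nu\le(rD)^n$. By Cramer's rule, $M_\nu\eps_k=Au_\nu$, where the
entries of $u_\nu$ have degree at most $(r-1)D$. Take $u=\sum q_\nu u_\nu$.
\end{proof}

\section{The Matrix of Critical Pairs}

In this section $K$ and $\sigma$ are arbitrary. We begin by comparing $I$ with
a larger ideal whose Gr\"obner basis is given.

\begin{definition}
Let $\HH=(h_1,\dots,h_r)$ be a monic Gr\"obner basis of an ideal
$J\supseteq I$. For every $j$, let $f_j=\sum_kq_{jk}h_k$ be the result of the
division algorithm. The {\bf pair matrix} $A(\F,\HH)$ has $r$ rows. Its columns
are the vectors $s_{ij}$ and the vectors $\sum_kq_{jk}\eps_k$.
\end{definition}

\begin{prop}\label{fibre}
The cokernel of $A(\F,\HH)$ is isomorphic to $J/I$. Hence $J=I$ if and only if
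this matrix has rank $r$ at every point of\/~$\Kb^n$.
\end{prop}

\begin{proof}
Map $P^r$ onto $J$ by $\eps_k\mapsto h_k$. The columns $s_{ij}$ generate the
kernel by Proposition~\ref{known}.a, and the other columns are mapped to
$f_1,\dots,f_m$. Thus the columns generate the preimage of~$I$. Now apply
Lemma~\ref{surjective}.
\end{proof}

\begin{example}
Let $\F=(x^2-x,\ xy-1)$ and $\HH=(x-1,\ y-1)$. Then
$$
A(\F,\HH)=\begin{pmatrix} y-1 & x & y\\ 1-x & 0 & 1\end{pmatrix}.
$$
Two of its maximal minors are $x$ and $xy-1$. They have no common zero, so
$\HH$ is a Gr\"obner basis of~$I$.
\end{example}

Later we do not know $\G$, and so we cannot write down $A(\F,\G)$. We only use
that it exists, in the following form.

\begin{cor}[Vanishing Lemma]\label{vanishing}
Let $p\in\Kb^n$ and $c_1,\dots,c_s\in\Kb$. Assume that
$\sum_k a_k(p)\,c_k=0$ for all $a_1,\dots,a_s\in P$ such that
$\sum_k a_kg_k\in K\F$ and $\deg(a_kg_k)\le D_\sigma(\Delta)$ for every~$k$.
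Then $c_1=\dots=c_s=0$.
\end{cor}

\begin{proof}
By Lemma~\ref{division}, every column of $A(\F,\G)$ is such a tuple
$(a_1,\dots,a_s)$. So the row $(c_1,\dots,c_s)$ annihilates $A(\F,\G)(p)$,
which has rank $s$ by the proposition.
\end{proof}

\begin{thm}[Representation Degree]\label{degree}
Let $B=2(2\Delta)^{n(n+1)}$ if $\sigma$ is degree compatible, and
$B=2(2\Delta)^{n(2n+1)}$ otherwise. Every $g\in\G$ can be written as
$g=\sum_ju_jf_j$ with $\deg(u_jf_j)\le B$ for all~$j$.
\end{thm}

\begin{proof}
Let $D=D_\sigma(\Delta)$. The matrix $A=A(\F,\G)$ is surjective, and its
entries have degree at most~$D$. Write $\eps_k=Au$ as in
Lemma~\ref{surjective}, and apply the map $\eps_i\mapsto g_i$. The columns
$s_{ij}$ disappear, and we obtain $g_k=\sum u_jf_j$ with
$\deg(u_jf_j)\le(sD)^n+(s-1)D+\Delta\le2(sD)^n$. It remains to insert
$s\le N(\Delta)\le(2\Delta)^n$.
\end{proof}

\begin{cor}[Buchberger's Algorithm is Output-Sensitive]\label{buchberger}
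Let $\sigma$ be degree compatible. Run Buchberger's algorithm on~$\F$, always
selecting a pending pair of smallest degree. Pairs may be discarded, as long as
the critical syzygies of the treated and the pending pairs always generate the
syzygies of the current leading terms. Then no polynomial of degree greater
than $B$ is ever appended, and the algorithm uses $\Delta^{O(n^3)}m^{O(1)}$
field operations.
\end{cor}

\begin{proof}
A pair of degree at most $B$ yields a remainder of degree at most~$B$. Suppose
that a pair of larger degree is selected, and let $\HH$ be the current tuple.
The syzygy module of the leading terms is graded, so in degrees at most $B$ it
is generated by the treated pairs. The S-polynomial of each treated pair is a
sum $\sum q_kh_k$ in which all $\LT_\sigma(q_kh_k)$ are smaller than the least
common multiple of the pair.

By the theorem, each $g\in\G$ has a representation $g=\sum a_kh_k$ with
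$\deg(a_kh_k)\le B$. As long as the largest of the terms $\LT_\sigma(a_kh_k)$
exceeds $\LT_\sigma(g)$, it cancels, and the usual proof of Buchberger's
criterion lowers it. Each such step uses only syzygies of degree at most~$B$.
Hence $\LT_\sigma(g)$ is a multiple of a leading term of~$\HH$. So $\HH$ is
already a Gr\"obner basis, and all further remainders are zero.

The appended polynomials have distinct leading terms. Thus there are at most
$(m+N(B))^2$ pairs. Each is reduced inside $P_{\le2B}$, and
$N(2B)=\Delta^{O(n^3)}$.
\end{proof}

\begin{remark}
We record three connections with earlier work.
\begin{items}
\item[a)] Among the columns $s_{ij}$ it suffices to keep those of a minimal set
of critical pairs in the sense of \cite{CKR04}, because they already generate
$\Syz(\HH)$. If $\F$ and $\HH$ are homogeneous, the graded version of
Nakayama's lemma shows that only the point $p=0$ has to be checked in
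Proposition~\ref{fibre}.

\item[b)] For every~$\sigma$, the solving degree in the sense of \cite{CG23} is
at most~$B$.

\item[c)] The span of the products $tf_j$ of degree at most~$B$, with $t$ a
term, lies in $I$ and contains~$\G$. So $\G$ consists of rows of the reduced
echelon form of this Macaulay matrix. Over~$\Q$, it follows that $\beta$ is at
most $\Delta^{O(n^3)}$ times a polynomial in the length of the input.
\end{items}
\end{remark}

\section{Reducing Gr\"obner Bases to the Nullstellensatz}

The Macaulay matrix in degree $B$ is far too large for an output-polynomial
algorithm, and Proposition~\ref{degreelower} will show that this cannot be
repaired by a better estimate. Therefore we give up representing elements
of~$I$, and describe the functionals which vanish on $I$ instead. In this
section $\sigma$ is degree compatible.

\begin{definition}\label{flag}
Let $D\ge\max_j\deg f_j$. A {\bf flag of depth $D$} is a sequence of $K$-linear
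maps $\lambda_1,\dots,\lambda_r:P_{\le D}\to\Kb$ for which there are points
$p_j=(p_{j1},\dots,p_{jn})\in\Kb^n$ and elements $c_{ijk}\in\Kb$ with the
following properties.
\begin{items}
\item[1)] Every $\lambda_j$ vanishes on $f_1,\dots,f_m$.

\item[2)] For all $i,j$ and all terms $t$ of degree less than~$D$, we have
$$
\lambda_j(x_it)=p_{ji}\,\lambda_j(t)+\sum_{k<j}c_{ijk}\,\lambda_k(t).
$$
\end{items}
The $\Kb$-span of all members of all flags of depth $D$ is denoted
by~$\Lambda_D$.
\end{definition}

Condition 1) mentions only the generators, and not their multiples.
Nevertheless, flags recognize all of~$I_{\le D}$.

\begin{thm}[Truncated Duality]\label{duality}
Let $D\ge\max_j\deg f_j$.
\begin{items}
\item[a)] The space $\Lambda_D$ is spanned by a single flag of length~$N(D)$.

\item[b)] Every $K$-linear map $P_{\le D}\to\Kb$ which vanishes on $I_{\le D}$
belongs to~$\Lambda_D$.

\item[c)] If $D\ge2\Delta$, then every element of $\Lambda_D$ vanishes
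on~$I_{\le D}$.
\end{items}
\end{thm}

\begin{proof}
We start with a). A concatenation of flags is a flag, so some flag
spans~$\Lambda_D$. A member which is a linear combination of its predecessors
can be deleted, after adjusting the~$c_{ijk}$. This leaves at most $N(D)$
members, and we fill up with zero maps.

For b), let $\overline P=\Kb[x_1,\dots,x_n]$ and $\overline I=I\overline P$. We
regard $\Lambda_D$ as a subspace of the dual of~$\overline P_{\le D}$. Since
$\overline I_{\le D}$ is the $\Kb$-span of~$I_{\le D}$, it suffices to find, for
every $f\in\overline P_{\le D}\setminus\overline I$, a member of a flag which
does not vanish on~$f$. Choose a maximal ideal
$\mathfrak m=\langle x_1-p_1,\dots,x_n-p_n\rangle$ containing $\overline I:f$.
Then $f$ is non-zero in $(\overline P/\overline I)_{\mathfrak m}$. By Krull's
intersection theorem, $f$ is non-zero in
$R=\overline P/(\overline I+\mathfrak m^e)$ for some~$e$. The ideal
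$\mathfrak m$ acts nilpotently on the finite dimensional dual space of~$R$.
So this space has a basis $\lambda_1,\dots,\lambda_r$ such that each map
$v\mapsto\lambda_j((x_i-p_i)v)$ lies in the span of
$\lambda_1,\dots,\lambda_{j-1}$. The induced maps on $P_{\le D}$ form a flag,
and one of them does not vanish on~$f$.

Finally we prove c). Let $\lambda_1,\dots,\lambda_r$ be a flag, and assume by
induction that $\lambda_1,\dots,\lambda_{j-1}$ vanish on~$I_{\le D}$. Then
condition~2) gives $\lambda_j(x_iv)=p_{ji}\lambda_j(v)$ for every
$v\in I_{\le D-1}$. Applying this repeatedly, we get
\begin{equation}\label{linear}
\lambda_j(a\,g_k)=a(p_j)\,\lambda_j(g_k)
\qquad\text{for all $a\in P$ with $\deg(a\,g_k)\le D$.}
\end{equation}
Suppose that $\sum_ka_kg_k\in K\F$ and $\deg(a_kg_k)\le2\Delta$. By
condition~1) and~\eqref{linear}, we have $\sum_ka_k(p_j)\lambda_j(g_k)=0$. The
Vanishing Lemma now shows $\lambda_j(g_k)=0$ for all~$k$. As $\sigma$ is degree
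compatible, $I_{\le D}$ is spanned by the products $a\,g_k$ of degree at
most~$D$. Hence \eqref{linear} implies that $\lambda_j$ vanishes
on~$I_{\le D}$.
\end{proof}

Some lower bound on $D$ is needed in c), as we now show.

\begin{example}
Let $\F=(x^2,\ xy-z)$. Then $\G=(x^2,\ xy-z,\ xz,\ z^2)$ and $\Delta=2$. Write
$[t]$ for the map which extracts the coefficient of the term~$t$. The sequence
$$
[1],\quad[x],\quad[y],\quad[xy]+[z],\quad[xz]
$$
is a flag of depth~$2$ in which all points are the origin. For instance, the
map $v\mapsto[xz](xv)$ agrees with the fourth member on~$P_{\le1}$. The last
member does not vanish on $xz\in I$. By the theorem, no flag of depth~$4$ has
this defect.
\end{example}

\begin{cor}\label{system}
From $\F$ and $D$ one can write down, in time polynomial in $N(D)$ and the
length of~$\F$, a system of equations of degree at most two over $K$ with the
following property. Among its unknowns are the values $\mu(t)$ for
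$\deg t\le D$, and the maps $\mu$ which extend to a solution over $\Kb$ are
exactly the elements of~$\Lambda_D$.
\end{cor}

\begin{proof}
Take the equations of Definition~\ref{flag} for $r=N(D)$, with the
$\lambda_j(t)$, $p_{ji}$ and $c_{ijk}$ as unknowns. Add unknowns
$a_1,\dots,a_r$ and the equations $\mu(t)=\sum_ja_j\lambda_j(t)$. Then use
part a) of the theorem.
\end{proof}

So one call to an oracle for $\HN_K$ decides whether $\Lambda_D$ contains an
element which satisfies further given linear or quadratic equations. For
example, if $D\ge2\Delta$, a polynomial $f\in P_{\le D}$ lies outside $I$ if
and only if the system is solvable together with $\mu(f)=1$. We can now state
the main result of this section.

\begin{thm}[Gr\"obner Bases from the Nullstellensatz]\label{oracle}
Let $K$ be $\Q$ or a fixed finite field, and let $\sigma$ be degree compatible.
Starting with $\ell=0$, perform the steps below.
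\begin{items}
\item[1)] Increase $\ell$ by one. Let $D$ be the largest integer with
$N(D)\le\ell$. If $D<\max_j\deg f_j$, repeat this step.

\item[2)] Find the set $\OO$ of all terms $t$ of degree at most $D$ such that
some $\mu\in\Lambda_D$ has $\mu(t)=1$ and $\mu(t')=0$ for all $t'<_\sigma t$.
Among the other terms of degree at most~$D$, let $U$ be the set of those which
are minimal under divisibility.

\item[3)] For all $t\in\OO$ and $u\in U$, search for $c_{tu}\in K$ such that
some $\mu\in\Lambda_D$ has $\mu(t)=1$, vanishes on $\OO\setminus\{t\}$, and has
$\mu(u)=c_{tu}$. If $K=\Q$, search among the numbers $(a-a')/(1+b)$ with
integers $0\le a,a',b<2^\ell$. If a search fails, go to step 1).

\item[4)] Let $\HH$ consist of the polynomials $u-\sum_{t\in\OO}c_{tu}t$ with
$u\in U$. Test whether $\HH$ is a reduced Gr\"obner basis, whether every $f_j$
reduces to zero with respect to~$\HH$, and whether every $\mu\in\Lambda_D$
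vanishes on~$\HH$. If all three tests succeed, return~$\HH$. Otherwise go to
step 1).
\end{items}
With an oracle for $\HN_K$, these steps return $\G$ in time $L^{O(1)}$.
\end{thm}

\begin{proof}
Suppose that $\HH$ is returned. The second test gives
$I\subseteq\langle\HH\rangle$. The third test and Theorem~\ref{duality}.b give
$\HH\subseteq I$. So $\HH=\G$ by the first test.

Next we show that the procedure stops at the latest for
$\ell=\max\{N(\Delta)^2,\beta\}$. For this value we have $D\ge2\Delta$, so
$\Lambda_D$ consists exactly of the maps which vanish on~$I_{\le D}$. Let
$\deg t\le D$. If $t\in\LT_\sigma(I)$, the polynomial
$t-\NF_{\sigma,I}(t)\in I_{\le D}$ shows that $t\notin\OO$. Otherwise let
$\mu_t(v)$ be the coefficient of $t$ in $\NF_{\sigma,I}(v)$. The map $\mu_t$
lies in $\Lambda_D$ and shows that $t\in\OO$. Hence $\OO$ is the set of terms of
degree at most $D$ outside $\LT_\sigma(I)$, and $U$ is the set of leading terms
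of~$\G$. Since $\OO$ is a basis of $P_{\le D}/I_{\le D}$, the only possible map
in step~3) is~$\mu_t$. So $c_{tu}$ is the coefficient of $t$ in
$\NF_{\sigma,I}(u)$. Up to sign this is a coefficient of~$\G$, or zero, and the
search finds it. We obtain $\HH=\G$, and all tests succeed.

It remains to bound the cost of a round. Step~2) makes one oracle call for each
term. Over a finite field, step~3) tries all elements of~$K$. Over~$\Q$, we
introduce the $3\ell$ binary digits of $a,a',b$ as further unknowns~$y$. We add
the equations $y^2=y$ and $(1+b)\mu(u)=a-a'$, and we fix the digits one after
the other with $3\ell+1$ oracle calls. The first two tests of step~4) are
divisions inside $P_{\le2D}$, and $N(2D)\le\ell^2$, so Lemma~\ref{division}
applies. The third test makes one call, with the equation $\mu(h)=1$, for each
$h\in\HH$. Altogether, a round takes time polynomial in $\ell$ and the length
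of~$\F$.
\end{proof}

\begin{cor}\label{equiv}
Let $K$ and $\sigma$ be as in the theorem.
\begin{items}
\item[a)] There is an output-polynomial algorithm for reduced Gr\"obner bases
if and only if $\HN_K\in\PTIME$.

\item[b)] If $K=\Q$ and the Generalized Riemann Hypothesis holds, there is such
an algorithm if and only if\/ $\PTIME=\NP$.

\item[c)] Deciding whether a given tuple $\HH$ is the reduced Gr\"obner basis
of~$I$, with $\F$ and $\HH$ in dense encoding, is equivalent to $\HN_K$ under
polynomial time Turing reductions.
\end{items}
\end{cor}

\begin{proof}
One direction of a) is the theorem. Conversely, if a quadratic system has no
solution, then $\G=(1)$, and $L$ is polynomial in the length of the system. So
we can decide solvability by running an output-polynomial algorithm for a fixed
polynomial number of steps and checking whether it has returned~$(1)$.

For b), recall that $\HN_\Q$ is $\NP$-hard, and that it lies in the polynomial
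hierarchy under the Generalized Riemann Hypothesis \cite{K96}. If $\PTIME=\NP$,
this hierarchy equals~$\PTIME$.

For c), let $\delta\ge2$ be minimal such that $\F$ and $\HH$ lie in
$P_{\le\delta}$, and run the tests of step~4) with $D=2\delta$. As above, they
succeed if and only if $\HH=\G$. The case $\HH=(1)$ gives the converse
reduction.
\end{proof}

\section{An Output-Sensitive Algorithm over the Rationals}

The systems of Corollary~\ref{system} have about $nN(D)^2$ unknowns. Handing
them to a general solver would take time exponential in~$L$. In this section we
find the functionals one at a time, so that only the $n$ coordinates of a point
are non-linear unknowns. We let $K=\Q$, and $\sigma$ is again arbitrary.

\begin{definition}
Let $\delta\ge2$ and $D=D_\sigma(\delta)$. Let $V$ be a non-zero subspace of
$P_{\le\delta}$ with basis $v_1,\dots,v_r$. A {\bf relation matrix} $A_V$ is a
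matrix over $\Z[x_1,\dots,x_n]$ whose columns form a $\Q$-basis of the space
$$
\Big\{(a_1,\dots,a_r)\in(P_{\le D})^r\ \Big|\ \sum_ka_kv_k\in\Q\F\Big\}.
$$
\end{definition}

Notice that $V$ need not lie in~$I$, and that the columns of $A_V$ need not
generate all syzygies of $v_1,\dots,v_r$. Those can be far more complicated
than the syzygies of~$\G$.

\begin{prop}\label{step}\leavevmode
\begin{items}
\item[a)] If $A_V(p)$ has rank $r$ for all $p\in\C^n$, then $V\subseteq I$.

\item[b)] Assume that $\delta\ge\Delta$ and $\G\subseteq V$. Let
$p\in\overline\Q{}^n$, and let $\lambda:V\to\overline\Q$ be a linear map such
that $(\lambda(v_1),\dots,\lambda(v_r))\,A_V(p)=0$. Then $\lambda$ vanishes
on~$\G$.
\end{items}
\end{prop}

\begin{proof}
In a), the columns of $A_V$ generate $P^r$ by Lemma~\ref{surjective}. The map
$\eps_k\mapsto v_k$ sends them into~$I$, so every $v_k$ lies in~$I$.

For b), write $g_j=\sum_k\gamma_{jk}v_k$ with $\gamma_{jk}\in\Q$. Suppose that
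$\sum_ja_jg_j\in\Q\F$ and $\deg(a_jg_j)\le D_\sigma(\Delta)$. Then the vector
with entries $\sum_ja_j\gamma_{jk}$ is a $\Q$-linear combination of the columns
of~$A_V$. Hence
$\sum_ja_j(p)\lambda(g_j)=\sum_{j,k}a_j(p)\gamma_{jk}\lambda(v_k)=0$, and the
Vanishing Lemma applies.
\end{proof}

Thus we can either certify $V\subseteq I$ or shrink $V$ without losing~$\G$.
The next lemma makes this effective.

\begin{lem}\label{point}
In time $(rD)^{O(n)}$ times a polynomial in the length of~$A_V$, one can either
establish the hypothesis of Proposition~\ref{step}.a or compute a hyperplane
$V'\subset V$. In the second case, if $\delta\ge\Delta$ and $\G\subseteq V$,
then $\G\subseteq V'$.
\end{lem}

\begin{proof}
Let $\xi,\eta$ be two tuples of $n$ indeterminates, let $i^2=-1$, and put
$$
Q(\xi,\eta)=\det\big(A_V(\xi+i\eta)\cdot A_V(\xi-i\eta)^{\rm tr}\big).
$$
At a real point this is the Gram determinant of the rows of $A_V(\xi+i\eta)$.
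Hence $Q$ has integer coefficients, and its real zeros correspond to the points
of $\C^n$ where the rank is less than~$r$. Its degree is at most $2rD$, so
interpolation finds it within the stated time. Now use
Proposition~\ref{known}.c. If there is no real zero, we are in the first case.

Otherwise we obtain a point $p$ at which the rank drops. Its coordinates lie in
$E=\Q(\theta,i)$, where $\theta$ is a real algebraic number, and factorization
yields the minimal polynomial of~$\theta$. Linear algebra over~$E$, written as
linear algebra over~$\Q$, produces a non-zero map $\lambda:V\to E$ as in
Proposition~\ref{step}.b. These operations take time polynomial in the length
of $A_V$ and of the description of~$p$. Expand $\lambda$ in a $\Q$-basis
of~$E$, and let $V'$ be the kernel of a non-zero component.
\end{proof}

One application of this lemma may multiply the length of the coefficients by
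$(rD)^{O(n)}$, and we need up to $N(\delta)$ applications. To prevent this
growth we round the subspace by lattice reduction, in the spirit of
\cite{GLS88}. We identify $P_{\le\delta}$ with $\Q^N$, where $N=N(\delta)$, by
means of the basis of terms.

\begin{lem}\label{round}
Given a subspace $V'\subseteq\Q^N$ and a positive integer~$\ell$, one can
compute a subspace $V''\subseteq V'$ in time polynomial in $\ell$ and the
length of the data, such that
\begin{items}
\item[a)] $V''$ contains every vector of $V'\cap\Z^N$ of norm at most $2^\ell$,
and
\item[b)] $V''$ is given by a basis of integer vectors of norm at most
$2^{N+\ell}$.
\end{items}
\end{lem}

\begin{proof}
Compute a basis of the lattice $V'\cap\Z^N$ (see \cite{KB79}) and reduce it as
in Proposition~\ref{known}.d. Let $k$ be the largest index with
$|b_k^*|\le2^\ell$, or $k=0$ if there is none. Let $V''$ be the span of
$b_1,\dots,b_k$. Then b) follows from $|b_i|^2\le2^{k-1}|b_k^*|^2$. If a lattice
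vector is not in~$V''$, the last $b_j$ occurring in it has $j>k$. So its norm
is at least $|b_j^*|>2^\ell$, which proves~a).
\end{proof}

\begin{thm}[The Descent Algorithm]\label{descent}
Let $K=\Q$, and let $\sigma$ be any term ordering. Starting with $\ell=0$,
perform the steps below.
\begin{items}
\item[1)] Increase $\ell$ by one, and let $\delta=\lfloor\ell^{1/n^2}\rfloor$.
If $\delta<2$ or $\delta<\max_j\deg f_j$, repeat this step. Otherwise put
$V=P_{\le\delta}$.

\item[2)] If $V=0$, go to step 1). Otherwise compute $A_V$ and apply
Lemma~\ref{point}. If the rank never drops, go to step 4).

\item[3)] Apply Lemma~\ref{round} to the resulting hyperplane~$V'$, replace $V$
by~$V''$, and go to step~2).

\item[4)] Compute the reduced echelon basis of $V$ with respect to~$\sigma$.
Let $\HH$ consist of those of its elements whose leading terms are minimal
under divisibility.

\item[5)] If $\HH$ is a reduced Gr\"obner basis and every $f_j$ reduces to zero
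with respect to~$\HH$, return~$\HH$. Otherwise go to step 1).
\end{items}
These steps return $\G$ in time $\Delta^{O(n^2)}(m\beta)^{O(1)}$.
\end{thm}

\begin{proof}
Whenever step~4) is reached, we have $\HH\subseteq V\subseteq I$ by
Proposition~\ref{step}.a. So a tuple which passes step~5) equals~$\G$.

We claim that the procedure stops at the latest for
$\ell=\max\{\Delta^{n^2},\,3\beta N(\Delta)\}$. For this value we have
$\delta\ge\Delta$, so $\G\subseteq V$ at the beginning of the round. After
clearing denominators, every $g\in\G$ becomes an integer vector of norm at most
$N(\Delta)\,2^{\beta(N(\Delta)+1)}\le2^\ell$. By Lemmas~\ref{point}
and~\ref{round}, the inclusion $\G\subseteq V$ persists. Since $\dim V$ drops in
step~3), we reach step~4) with $\G\subseteq V\subseteq I$. The leading terms of
the elements of $V$ lie in $\LT_\sigma(I)$ and include those of~$\G$. So the
minimal ones are exactly the leading terms of~$\G$. Moreover, no other term of
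an element $g\in\G$ is a leading term of an element of~$V$. Hence $g$ belongs
to the reduced echelon basis. We get $\HH=\G$, and the claim follows.

Now consider the cost of round~$\ell$. We have $r\le N(\delta)\le(2\delta)^n$
and $D\le(2\delta)^{n+1}$, where $\delta\ge2$ and $\delta^{n^2}\le\ell$.
Therefore $N(D+\delta)$ and $(rD)^n$ are both bounded by~$\ell^{O(1)}$. Steps 2)
and~3) are executed at most $N(\delta)+1$ times. Each time, the basis of $V$
has coefficients of length at most $N(\delta)+\ell+1$ by Lemma~\ref{round}.b.
Computing $A_V$ is linear algebra in~$P_{\le D+\delta}$. So steps 2) to~4) take
time polynomial in $\ell$ and the length of~$\F$. By Lemma~\ref{division}, the
same holds for step~5). Summing over $\ell$ gives the stated bound.
\end{proof}

\begin{remark}
For fixed $n$ we have $\Delta^n\le n!\,N(\Delta)$. So the running time is
$O(L^{Cn})$ with an absolute constant~$C$. Substituting the general degree
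bounds instead gives an exponent which grows exponentially with~$n$. It is
essential that the whole of $\G$ is counted in~$L$: by \cite{MM82}, deciding
whether one given polynomial of low degree lies in $I$ requires exponential
space.
\end{remark}

\section{Lower Bounds and Conclusions}

For homogeneous input, $\Delta^{O(n)}m^{O(1)}$ field operations suffice. We now
show that the exponent $n^2$ in the general case is not an artifact of our
proofs. The reason is that an ideal with generators of degree $\Delta$ can need
exponentially many of them, and these can store the terms of a system of much
higher degree.

Let $P=K[z_1,\dots,z_k,y_1,\dots,y_{n-k}]$ and $R=K[z_1,\dots,z_k]$. Let $T$ be
a finite set of terms of $R$ which is closed under taking divisors, and let
$\varphi_j=\sum_{t\in T}c_{jt}t$ be finitely many non-zero polynomials. Choose
$\delta\ge1$ and an injective map $t\mapsto u(t)$ from $T$ to the set $Y_\delta$
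of terms of degree $\delta$ in the~$y_i$. We let $\F$ consist of
\begin{items}
\item[1)] all terms of degree $\delta+1$ in the~$y_i$,
\item[2)] the terms in $Y_\delta$ which are not of the form~$u(t)$,
\item[3)] the binomials $z_i\,u(t)-u(z_it)$ for $z_it\in T$, and
\item[4)] the polynomials $\widetilde\varphi_j=\sum_tc_{jt}\,u(t)$.
\end{items}

\begin{lem}\label{embed}
We have $\G=Y_\delta$ if and only if the $\varphi_j$ have no common zero
in~$\Kb^k$. In that case $\Delta=\delta+1$. Moreover, a representation of
$u(1)$ by $\F$ in which $\widetilde\varphi_j$ has coefficient $q_j(z,y)$ yields
$1=\sum_jq_j(z,0)\,\varphi_j$.
\end{lem}

\begin{proof}
The ideal $J=\langle Y_\delta\rangle$ contains~$I$. It is a free $R$-module
whose basis is the set of terms of degree at least $\delta$ in the~$y_i$. Let
$\pi:J\to R$ be the $R$-linear map which sends $u(t)$ to $t$ and all other basis
elements to zero. Then $\pi(qv)=q(z,0)\,\pi(v)$ for $q\in P$ and $v\in J$. The
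map $\pi$ vanishes on the generators 1) to~3) and sends $\widetilde\varphi_j$
to~$\varphi_j$. This proves the last claim. It also shows that $I=J$ excludes a
common zero.

Conversely, induction on $\deg t$ gives $u(t)\equiv t\,u(1)$ modulo~$I$. Hence
$v\equiv\pi(v)\,u(1)$ for all $v\in J$, and in particular
$\varphi_j\,u(1)\in I$. If the $\varphi_j$ generate the unit ideal of~$R$, it
follows that $u(1)\in I$ and $I=J$.
\end{proof}

\begin{prop}\label{degreelower}
Let $K$ be any field and $n\ge4$. There is a constant $c_n>0$ with the
following property. For all large $\Delta$ there is an input $\F$ with this
value of~$\Delta$, and an element of~$\G$ whose representations by $\F$ all
have degree at least $c_n\,\Delta^{\lfloor(n-1)^2/4\rfloor}$.
\end{prop}

\begin{proof}
Let $k=\lfloor n/2\rfloor$, let $\delta=\Delta-1$, and let
$e=\lfloor\#Y_\delta/(k+1)\rfloor$. Then $e$ has order $\Delta^{n-k-1}$. We use
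the classical system of Masser and Philippon (see \cite{Br87}), namely
$$
\varphi_1=z_1^e,\qquad
\varphi_j=z_{j-1}-z_j^e\quad(1<j<k),\qquad
\varphi_k=1-z_{k-1}z_k^{e-1}.
$$
It has no zero. Its terms have $(k+1)e$ divisors altogether, so the
construction above applies. Substitute $z_k=\xi^{-1}$ and
$z_j=\xi^{(e-1)e^{k-1-j}}$ for $j<k$. Then $\varphi_2,\dots,\varphi_k$ vanish,
and $\varphi_1$ becomes $\xi^{(e-1)e^{k-1}}$. Hence every identity
$1=\sum q_j\varphi_j$ has $\deg q_1\ge(e-1)e^{k-1}$. By the lemma, the same
bound holds for the representations of $u(1)\in\G$. Finally,
$k(n-k-1)=\lfloor(n-1)^2/4\rfloor$.
\end{proof}

The Exponential Time Hypothesis \cite{IP01} asserts that, for some $\gamma>0$,
satisfiability of 3-CNF formulas in $\nu$ variables cannot be decided in time
$O(2^{\gamma\nu})$.

\begin{thm}[Optimality of the Exponent]\label{eth}
Assume the Exponential Time Hypothesis, and let $K=\Q$. There is a constant
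$c>0$ such that, for every sufficiently large fixed $n$ and every term
ordering, no algorithm computes $\G$ in time $O(L^{cn})$. In particular, none
runs in time $O(\Delta^{cn^2}(m\beta)^{cn})$.
\end{thm}

\begin{proof}
Fix $n\ge8$ and put $k=\lfloor n/2\rfloor$. Constant factors may depend on~$n$.
Given a 3-CNF formula in $\nu$ variables, add unused variables and split them
into $k$ blocks of size $\lceil\nu/k\rceil$. Let $e=2^{\lceil\nu/k\rceil}$, and
number the truth assignments of each block by $1,\dots,e$. To a literal in
block $i$ we attach $\prod_a(z_i-a)$, where $a$ runs through the $e/2$
assignments which make it true. As the $\varphi_j$ we take the polynomials
$\prod_{a=1}^e(z_i-a)$ and, for every clause, the product of the polynomials of
its literals. They have a common zero if and only if the formula is
satisfiable.

Let $T$ be the set of terms of degree at most $2e$ which involve at most three
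of the~$z_i$. It contains the terms of the~$\varphi_j$, and $\#T=O(e^3)$. Since
$n-k\ge k$, we can choose $\delta=O(e^{3/(k-1)})$. Then $N(\delta+1)=O(e^9)$,
because $n\le3(k-1)$. There are $O(\nu^3)$ distinct clauses, so $m=O(e^9)$, and
the coefficients have length $O(e^2)$. The tuple $\F$ can be written down in
time $O(e^C)$ with an absolute constant~$C$. If the formula is unsatisfiable,
Lemma~\ref{embed} gives $\G=Y_\delta$ and $L=O(e^{20})$.

Suppose that there is an algorithm with running time $O(L^{cn})$. Run it for
$O(e^{20cn})$ steps and check whether it has returned~$Y_\delta$. This decides
satisfiability. We have $e\le2\cdot2^{\nu/k}$ and $n\le3k$. So, up to a factor
polynomial in~$\nu$, the total time is $2^{60c\nu}+2^{C\nu/k}$. For
$c=\gamma/100$ and $k>2C/\gamma$ this contradicts the hypothesis. The last claim
follows from $\Delta^n\le n!\,N(\Delta)$.
\end{proof}

Our last theorem explains why we have used the dense size. In the sparse
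encoding only the non-zero monomials are listed. The simulation in the second
half of the proof is of the familiar kind which goes back to \cite{MM82}.

\begin{thm}[The Sparse Encoding]\label{sparse}
Let $K=\Q$ and $\sigma={\tt DegLex}$. Reduced Gr\"obner bases can be computed in
time polynomial in the sparse length of input and output if and only if\/
$\PTIME=\PSPACE$.
\end{thm}

\begin{proof}
First we show that it can be decided in polynomial space whether a sparse tuple
$\HH$ equals~$\G$. Let $\delta\ge2$ bound the degrees in $\F$ and~$\HH$, and
form $B$ with $\delta$ in place of~$\Delta$. We check that $\HH$ is monic and
interreduced. Then we check three conditions, in which $t$ ranges over terms.
Every $S_{ij}$ must be a linear combination of products $t\,h_k$ with
$t\,t_k<_\sigma\lcm(t_i,t_j)$. Every $f_j$ must be a linear combination of
products $t\,h_k$ of degree at most~$\delta$. Every $h_k$ must be a linear
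combination of products $t\,f_j$ of degree at most~$B$. By Buchberger's
criterion and Theorem~\ref{degree}, these conditions hold if and only if
$\HH=\G$. Each is a linear system of singly exponential size whose entries are
computable in polynomial time. The solvability of such systems can be decided
in polynomial space, as in \cite{KM96}.

Consequently it is in $\PSPACE$ to decide, for $\ell$ given in unary, whether
$\G$ has an encoding of length at most $\ell$ with a given prefix. If
$\PTIME=\PSPACE$, we find $\G$ by trying $\ell=1,2,\dots$ and then extending
the prefix bit by bit.

For the converse, take a deterministic one-tape machine for a
$\PSPACE$-complete language. On a given input, it uses at most $\kappa$ cells
and halts in fewer than $2^\kappa$ steps, where $\kappa$ is polynomially
bounded. We describe a configuration by $\rho=2\kappa+1$ registers. One holds
the state and the head position, $\kappa$ hold the cells, and the registers
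$b_1,\dots,b_\kappa$ hold the bits of a clock, the lowest being~$b_1$. Introduce
an indeterminate $y_{a,v}$ for every register $a$ and each of its values~$v$,
and one more indeterminate~$y_0$. Order them such that
$y_0>y_{b_\kappa,1}>\dots>y_{b_1,1}$ are the largest. Let $\F$ consist of the
following polynomials.
\begin{items}
\item[1)] All products $y_{a,v}\,y_{a,v'}$, including the squares.

\item[2)] A binomial $u-u'$ for every transition of the machine, every head
position at which it stays on the tape, and every $j\le\kappa$. The term $u$
records the state and position, the scanned cell, and the values $b_j=1$ and
$b_1=\dots=b_{j-1}=0$. The term $u'$ records the same registers after the
transition, with $b_j=0$ and $b_1=\dots=b_{j-1}=1$.

\item[3)] The binomial $y_0^\rho-w$, where the term $w$ records the initial
configuration with all clock bits equal to~$1$.
\end{items}
The leading terms in 2) and 3) are $u$ and~$y_0^\rho$. The polynomials in 1)
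and~2) are homogeneous in the indeterminates of each register. Two different
terms $u$ give different values to some register. So every S-polynomial formed
from 1) and~2) has degree at least two in some register, and it reduces to zero
by~1). The term $y_0^\rho$ is coprime to all other leading terms. Hence $\F$ is
a Gr\"obner basis.

It follows that $\G$ consists of at most $m$ terms and differences of terms,
of degree at most~$\rho$. Thus it has polynomial length. It contains
$y_0^\rho-\NF_{\sigma,I}(w)$. The reduction of $w$ follows the computation of
the machine, so $\NF_{\sigma,I}(w)$ records the halting configuration. An
algorithm as in the statement therefore decides the language in polynomial
time.
\end{proof}

\begin{center}
{\bf Conclusions}
\end{center}

The work which a Gr\"obner basis computation cannot avoid has two sources. One
is the size of the answer, and it alone accounts for the doubly exponential
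worst case. The other is deciding the solvability of polynomial systems. For
homogeneous input the second source is absent, since only the origin has to be
examined. For general input it raises the exponent of $\Delta$ from order $n$
to order~$n^2$, and under the Exponential Time Hypothesis this increase is
necessary. Some questions remain.

\begin{items}
\item[a)] For degree compatible orderings, the exponent of the representation
degree lies between $\lfloor(n-1)^2/4\rfloor$ and $n(n+1)$. We have not
determined its leading constant.

\item[b)] Theorem~\ref{descent} is proved over $\Q$ only. Over an arbitrary
field, our bound is the $\Delta^{O(n^3)}m^{O(1)}$ field operations of
Corollary~\ref{buchberger}. We do not know whether Buchberger's algorithm
itself attains the exponent~$O(n^2)$.

\item[c)] The algorithms of Theorems~\ref{oracle} and~\ref{descent} have not
been implemented, and we make no claim about their speed in practice. The part
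most likely to be useful is the test of Proposition~\ref{fibre}, applied to a
minimal set of critical pairs of a candidate basis.
\end{items}

\end{document}
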